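# Optimal reduction of linear stochastic systems by a constructive Adamyan–Arov–Krein theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask how accurately a linear stochastic system with multiplicative noise can be reproduced by a system of given smaller order. If initial states are measured by a quadratic form that does not grow in the mean, the best error of the free response is exactly the first omitted singular value. Models attaining this error up to any tolerance come from a new Riccati equation, which is solved by one semidefinite program. This makes a noncommutative Adamyan–Arov–Krein theorem constructive. With a second semidefinite program we compute, in polynomial time and up to any tolerance, a stable model of order $k$ whose squared $\mathcal H_2$ error is at most $(k+1)/(k+1-r)$ times that of the globally best model of order $r\le k$. The results apply to bilinear systems, to the closed-loop form of unstable systems and to tensor trains, where the factor is independent of the number of modes.

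## 1 Introduction

Discretized stochastic partial differential equations lead to linear systems with many states. Simulation, optimal stopping and control all become easier once such a system is replaced by a small one. For deterministic systems there are two classical theories. Balanced truncation bounds the error by a sum of discarded singular values. The theorem of Adamyan, Arov and Krein (AAK) [1], in Glover's state space form [10], says more: in the Hankel norm, the first discarded singular value is the smallest possible error, and an optimal system can be computed.

Balanced truncation has been carried over to multiplicative noise [4, 5, 6], and Damm and Redmann [8] extended it to unstable systems by linear quadratic Gaussian (LQG) balancing. These works bound the error of one particular model. They leave open how good the best model of a given order is, and how to find it. The iterations for $\mathcal H_2$ reduction [3, 18] aim at first-order optimality conditions and come with no global guarantee.

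We address both questions.

* **Exact optimal error.** Let $Q$ be the observability Gramian and let $X>0$ define a quadratic form that does not grow in the mean. The best error with which a model of order $k$ reproduces the free responses from all initial states with $x^\top Xx\le1$ is $\sqrt{\lambda_{k+1}(X^{-1}Q)}$. We construct models that approach it (Theorems 4.2 and 5.1). In particular, the LQG singular values of [8] give exact optimal errors (Corollary 5.3).

* **Global $\mathcal H_2$ guarantee.** For all $1\le r\le k$ and $\varepsilon>0$ we compute a stable system $\hat{\mathsf G}$ of order at most $k$ with
$$
\|\mathsf G-\hat{\mathsf G}\|_{\mathcal H_2}^2\le\frac{k+1}{k+1-r}\,\inf_{\text{order}(\mathsf G_r)\le r}\|\mathsf G-\mathsf G_r\|_{\mathcal H_2}^2+\varepsilon
$$
(Theorem 5.2). The factor is $r+1$ at order $r$ and less than $2$ at order $2r$. It does not depend on the full order, the number of noise terms or the stability margin.

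The closest earlier result is Popescu's noncommutative AAK theorem [17], in the line of the fixed point approach of Treil and Volberg [19]. In discrete time, the bare existence of optimal models should be regarded as a finite-dimensional form of that theorem, and we do not claim it as new. Its proof is not constructive. Lacroce et al. [14, Section 8.3] name making it constructive as an open challenge. Our main contribution is an effective construction, which also works for Itô equations, together with its use as a rounding procedure for a convex relaxation. We know of no earlier published guarantee of the above kind for stochastic or bilinear $\mathcal H_2$ reduction.

Other ingredients have precedents as well. Rank-constrained matrix inequalities for stochastic reduction appear in [21], and replacing rank by trace is a standard heuristic [9]. For deterministic systems, AAK theory gives Kolmogorov widths [20] and lower bounds for scalar $\mathcal H_2$ approximation [2]. The factor $(k+1)/(k+1-r)$ is familiar from column subset selection [12].

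Section 2 fixes the setting. Section 3 introduces the Riccati equation, and Section 4 builds the reduced model from its solution. Section 5 contains the optimality results, and Section 6 treats discrete time and tensor trains. The running time is analyzed in the appendix.

## 2 Preliminaries

### 2.1 Stochastic systems

We consider the system $\mathsf G$ given by
$$
dx=(Ax+Bu)\,dt+\sum_{i=1}^qN_ix\,dW_i,\qquad y=Cx, \tag{1}
$$
with state in $\mathbb R^n$ and a standard Wiener process $W$. Correlated noise reduces to this case by recombining the $N_i$. The space $L^2$ consists of the adapted processes with $\|y\|^2=\mathbb E\int_0^\infty|y|^2dt<\infty$. Inequalities between symmetric matrices refer to the semidefinite order. Put
$$
\mathcal L(X)=A^\top X+XA+\sum_iN_i^\top XN_i .
$$
For $u=0$, Itô's formula gives
$$
\frac d{dt}\,\mathbb E\,x^\top Xx=\mathbb E\,x^\top\mathcal L(X)x. \tag{2}
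$$

The system is *stable* if $\mathbb E|x(t)|^2$ decays exponentially for $u=0$. This holds if and only if $\mathcal L(X)<0$ for some $X>0$; see [7]. In that case $\mathcal L$ is invertible and
$$
x_0^\top Xx_0=-\mathbb E\int_0^\infty x^\top\mathcal L(X)x\,dt \tag{3}
$$
for every symmetric $X$, where $x(0)=x_0$ and $u=0$. We assume stability unless stated otherwise.

Let $\mathcal Ox_0\in L^2$ denote the free response, that is, the output for initial state $x_0$ and $u=0$. The observability Gramian $Q$ solves $\mathcal L(Q)=-C^\top C$, so $\|\mathcal Ox_0\|^2=x_0^\top Qx_0$. The kernel of $Q$ is invariant under $A$ and all $N_i$, and $C$ vanishes on it. We factor it out and assume $Q>0$. Finally, $X_I>0$ denotes the solution of $\mathcal L(X_I)=-I$.

### 2.2 Reduced models

A *model of order $k$* consists of a stable system $(\hat A,\hat N_i,\hat C)$ on $\mathbb R^k$, driven by the same $W$, and a matrix $L\in\mathbb R^{k\times n}$ that assigns its initial state. The model of order zero has output zero. The *error Gramian* $\mathcal E$ of a model is defined by
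$$
x^\top\mathcal Ex=\|\mathcal Ox-\hat{\mathcal O}Lx\|^2 .
$$

For a stable reduced system $\hat{\mathsf G}$ with input matrix $\hat B$, the $\mathcal H_2$ distance is given by
$$
\|\mathsf G-\hat{\mathsf G}\|_{\mathcal H_2}^2=\sum_j\|\mathcal OBe_j-\hat{\mathcal O}\hat Be_j\|^2 ,
$$
where the $e_j$ are the unit vectors. For $\hat B=LB$ this equals $\operatorname{tr}(B^\top\mathcal EB)$. It is also the usual $\mathcal H_2$ distance of the bilinear systems with the same coefficients [3, 18]. For zero initial states it bounds the output error [6]:
$$
\sup_{t\ge0}\mathbb E|y(t)-\hat y(t)|\le\|\mathsf G-\hat{\mathsf G}\|_{\mathcal H_2}\|u\|. \tag{4}
$$

### 2.3 Dissipative matrices

We call a symmetric matrix $X$ *dissipative* if $\mathcal L(X)\le0$. By (3), such a matrix is nonnegative. Every reduced system gives rise to one.

**Lemma 2.1.** *Let $(\hat A,\hat N_i,\hat C)$ be stable and of order $r$. Define $X$ by*
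$$
x^\top Xx=\min_{\hat x}\|\mathcal Ox-\hat{\mathcal O}\hat x\|^2 .
$$
*Then $X$ is dissipative, $X\le Q$ and $\operatorname{rank}(Q-X)\le r$.*

*Proof.* The number $x^\top(Q-X)x$ is the squared norm of the orthogonal projection of $\mathcal Ox$ onto the range of $\hat{\mathcal O}$. This gives the last two claims.

Start the full system at $x_0$ and the reduced system at a corresponding minimizer. By the Markov property,
$$
x_0^\top Xx_0\ge\mathbb E\int_t^\infty|y-\hat y|^2ds=\mathbb E\Big[\|\mathcal Oa-\hat{\mathcal O}b\|^2\big|_{a=x(t),\,b=\hat x(t)}\Big]\ge\mathbb E\,x(t)^\top Xx(t).
$$
Letting $t\downarrow0$ and using (2), we obtain $x_0^\top\mathcal L(X)x_0\le0$. ∎

## 3 A Gramian from a symmetric Riccati equation

Throughout this section, fix a symmetric $X$ such that
$$
\mathcal L(X)<0\qquad\text{and}\qquad H:=Q-X\ \text{ is invertible}. \tag{5}
$$
Let $k$ be the number of positive eigenvalues of $H$.

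We look for a matrix $Z\ge0$ of rank $k$ such that $Q-Z$ is dissipative and $Q-Z\le X$. It will come from a splitting $H=Z-Y$ into nonnegative matrices of complementary ranks. Such a splitting is encoded by $\Gamma=Z+Y$, which is a fixed point of the involution
$$
\Gamma\mapsto\Gamma^\circ:=H\Gamma^{-1}H
$$
of the positive definite matrices. These fixed points form a nonconvex set in general. The idea is to write down a concave equation that is invariant under the involution. Uniqueness then forces its solution into that set.

### 3.1 Existence and computation

Put $S=-\mathcal L(Q+X)>0$ and $\mathcal F(\Gamma)=\mathcal L(\Gamma)+S$. For $\Gamma>0$ define
$$
\mathcal R(\Gamma)=\mathcal F(\Gamma)-\Gamma H^{-1}\mathcal F(\Gamma^\circ)H^{-1}\Gamma. \tag{6}
$$
Since $\Gamma^\circ H^{-1}=H\Gamma^{-1}$ and $(\Gamma^\circ)^\circ=\Gamma$, we have
$$
\mathcal R(\Gamma^\circ)=-H\Gamma^{-1}\mathcal R(\Gamma)\Gamma^{-1}H. \tag{7}
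$$
With $\tilde A=A-H^{-1}A^\top H$ and $\tilde N_i=HN_iH^{-1}$, expanding (6) gives
$$
\mathcal R(\Gamma)=\mathcal A(\Gamma)-\Gamma H^{-1}SH^{-1}\Gamma-\sum_i\Gamma\tilde N_i^\top\Gamma^{-1}\tilde N_i\Gamma, \tag{8}
$$
where $\mathcal A(\Gamma)=\tilde A^\top\Gamma+\Gamma\tilde A+\sum_iN_i^\top\Gamma N_i+S$.

**Lemma 3.1.** *Let $\Gamma_1,\Gamma_2>0$.*

*(a) If $\Gamma_1\le\Gamma_2$ and $\Gamma_1v=\Gamma_2v$, then $v^\top\mathcal R(\Gamma_1)v\le v^\top\mathcal R(\Gamma_2)v$.*

*(b) If $\mathcal R(\Gamma_1)\ge0\ge\mathcal R(\Gamma_2)$, then $\Gamma_1\le\Gamma_2$.*

*Proof.* (a) Put $w=\Gamma_1v=\Gamma_2v$. By (8),
$$
v^\top\mathcal R(\Gamma_j)v=c+\sum_i(N_iv)^\top\Gamma_j(N_iv)-\sum_i(\tilde N_iw)^\top\Gamma_j^{-1}(\tilde N_iw),
$$
where $c$ depends only on $v$ and $w$. The claim follows from $\Gamma_1\le\Gamma_2$ and $\Gamma_1^{-1}\ge\Gamma_2^{-1}$.

(b) Let $t$ be the largest eigenvalue of $\Gamma_2^{-1}\Gamma_1$, with eigenvector $v$. Then $\Gamma_1\le t\Gamma_2$ and $\Gamma_1v=t\Gamma_2v$. If $t>1$, then (8) gives
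$$
\mathcal R(t\Gamma_2)=t\mathcal R(\Gamma_2)-(t-1)S-(t^2-t)\Gamma_2H^{-1}SH^{-1}\Gamma_2<0.
$$
By (a), this contradicts $v^\top\mathcal R(\Gamma_1)v\ge0$. ∎

**Theorem 3.2.** *The equation $\mathcal R(\Gamma)=0$ has exactly one positive definite solution, and this solution satisfies $\Gamma=\Gamma^\circ$. It is the greatest element, and hence the unique maximizer of the trace, among the matrices satisfying*
$$
\Gamma\ge0,\qquad
\begin{bmatrix}
\mathcal A(\Gamma)&\Gamma H^{-1}&\Gamma\tilde N^\top\\
H^{-1}\Gamma&S^{-1}&0\\
\tilde N\Gamma&0&I_q\otimes\Gamma
\end{bmatrix}\ge0. \tag{9}
$$
*Here $\tilde N$ is the block column formed by the $\tilde N_i$.*

*Proof.* By (8), $\mathcal R(sI)=S+O(s)$ as $s\downarrow0$, and $\mathcal R(sI)=-s^2H^{-1}SH^{-1}+O(s)$ as $s\to\infty$. So there are $0<\alpha<\beta$ with $\mathcal R(\alpha I)>0>\mathcal R(\beta I)$.

Let $\chi$ clip the eigenvalues of a symmetric matrix to $[\alpha,\beta]$. By Brouwer's theorem, the continuous map $\Gamma\mapsto\chi(\Gamma+\mathcal R(\Gamma))$ has a fixed point $\Gamma$ in the compact convex set $\{\alpha I\le\Gamma\le\beta I\}$. Take an orthonormal eigenbasis of $\Gamma+\mathcal R(\Gamma)$. It diagonalizes $\Gamma$, and therefore also $\mathcal R(\Gamma)$.

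Let $v$ be a member of this basis, with $\mathcal R(\Gamma)v=\rho v$. If $\rho>0$, the corresponding eigenvalue was clipped from above, so $\Gamma v=\beta v$. Lemma 3.1(a) then gives $\rho\le v^\top\mathcal R(\beta I)v<0$, a contradiction. If $\rho<0$, then $\Gamma v=\alpha v$ and $\rho\ge v^\top\mathcal R(\alpha I)v>0$, again a contradiction. Hence $\mathcal R(\Gamma)=0$.

Lemma 3.1(b) gives uniqueness. By (7), $\Gamma^\circ$ is a solution too, so $\Gamma^\circ=\Gamma$.

For positive definite matrices, (9) is equivalent to $\mathcal R\ge0$ by a Schur complement. Lemma 3.1(b) shows that all such feasible points lie below the solution. Any other feasible point is a limit of its convex combinations with $\alpha I$, so it lies below the solution as well. ∎

### 3.2 State space transformation

Since $\Gamma=\Gamma^\circ$, the symmetric matrix $\Gamma^{-1/2}H\Gamma^{-1/2}$ squares to the identity. Hence there is a nonsingular $T$ with
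$$
T^\top\Gamma T=I,\qquad T^\top HT=J:=\operatorname{diag}(I_k,-I_{n-k}).
$$
The substitution $x=Tx'$ acts on $A$ and the $N_i$ by similarity. It acts on $Q,X,H,S,\Gamma$ and $\mathcal R(\Gamma)$ by congruence.

We work in the new coordinates and drop the primes. All matrices are partitioned like $J$, and we put
$$
L=[\,I_k\ \ 0\,],\qquad Z=L^\top L,\qquad M=\mathcal L(Z)+C^\top C=-\mathcal L(Q-Z).
$$

**Lemma 3.3.** *We have $M=\operatorname{diag}(M_1,M_2)$ with $M_1>0$ and $M_2\ge0$. Moreover, $Q-Z\le X$.*

*Proof.* From $I=2Z-Q+X$ we get $\mathcal F(I)=2M$. The equation $\mathcal R(I)=0$ therefore reads $M=JMJ$, so $M$ is block diagonal. Its lower right block is
$$
M_2=C_2^\top C_2+\sum_iN_{i,12}^\top N_{i,12}\ge0.
$$

Put $Y=I-Z\ge0$. Then $Q-Z=X-Y\le X$, and $M=\mathcal L(Y)-\mathcal L(X)$. The upper left block of $\mathcal L(Y)$ is $\sum_iN_{i,21}^\top N_{i,21}\ge0$. Since $\mathcal L(X)<0$, we obtain $M_1>0$. ∎

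## 4 Damped truncation

In the coordinates of Section 3.2, we keep the first $k$ states and add a damping term:
$$
\hat A=A_{11}-M_1,\qquad \hat N_i=N_{i,11},\qquad \hat C=C_1,\qquad \hat x(0)=Lx(0). \tag{10}
$$

**Proposition 4.1.** *The model (10) is stable, and its error Gramian satisfies $\mathcal E\le X$.*

*Proof.* By the definition of $M$,
$$
M_1=A_{11}+A_{11}^\top+\sum_iN_{i,11}^\top N_{i,11}+C_1^\top C_1.
$$
So the Lyapunov operator $\hat{\mathcal L}$ of the reduced system satisfies
$$
\hat{\mathcal L}(I)+\hat C^\top\hat C=-M_1<0. \tag{11}
$$
This proves stability.

Let $u=0$, write $x=(x_1,x_2)$, and put $e=x_1-\hat x$ and $w=(e,x_2)$. Then $e(0)=0$, $y-\hat y=Cw$, and
$$
de=(LAw+M_1\hat x)\,dt+\sum_iLN_iw\,dW_i.
$$
Itô's formula and Lemma 3.3 give
$$
\begin{aligned}
\frac d{dt}\mathbb E|e|^2+\mathbb E|y-\hat y|^2
&=\mathbb E\big[w^\top Mw+2e^\top M_1\hat x\big]\\
&=\mathbb E\big[x^\top Mx-\hat x^\top M_1\hat x\big]\le\mathbb E\,x^\top Mx.
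\end{aligned}
$$
The second equality uses that $M$ is block diagonal and that $x_1=e+\hat x$. Integrating and applying (3) to $Q-Z$, we find
$$
\|y-\hat y\|^2\le x_0^\top(Q-Z)x_0\le x_0^\top Xx_0. \qquad ∎
$$

We can now state the main theorem.

**Theorem 4.2.** *Let $X$ be dissipative and let $k\ge0$. The following are equivalent.*

*(a) The matrix $Q-X$ has at most $k$ positive eigenvalues.*

*(b) For every $\varepsilon>0$ there is a model of order at most $k$ with $\mathcal E\le X+\varepsilon X_I$.*

*Under (a), such a model is obtained from the semidefinite program of Theorem 3.2 and formula (10).*

*Proof.* Assume (a). For all but at most $n$ values of $\varepsilon'\in(0,\varepsilon]$, the matrix $X+\varepsilon'X_I$ satisfies (5). The corresponding $H$ has at most $k$ positive eigenvalues, so Proposition 4.1 gives (b).

Conversely, the forms $\mathcal E$ and $Q$ agree on $\ker L$, which has codimension at most $k$. So (b) implies that $Q-X-\varepsilon X_I$ has at most $k$ positive eigenvalues for every $\varepsilon>0$. Let $\varepsilon\downarrow0$. ∎

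## 5 Error analysis and optimality

### 5.1 The exact optimal error

**Theorem 5.1.** *Let $X>0$ be dissipative, and let $\lambda_1\ge\dots\ge\lambda_n$ be the eigenvalues of $X^{-1}Q$. For $0\le k<n$,*
$$
\inf_{\text{models of order}\,\le k}\ \ \sup_{x^\top Xx\le1}\|\mathcal Ox-\hat{\mathcal O}Lx\|=\sqrt{\lambda_{k+1}}.
$$
*The infimum is unchanged if $\hat{\mathcal O}L$ is replaced by $D\circ\ell$, where $\ell:\mathbb R^n\to\mathbb R^k$ is continuous and $D:\mathbb R^k\to L^2$ is arbitrary.*

*Proof.* Theorem 4.2, applied to $\lambda_{k+1}X$, gives the upper bound.

For the lower bound we use the standard argument for nonlinear widths. Consider the sphere $x^\top Xx=1$ in the span of the first $k+1$ eigenvectors. By the Borsuk–Ulam theorem, it contains a point with $\ell(x)=\ell(-x)$. The errors at $x$ and $-x$ add up to at least $2\|\mathcal Ox\|\ge2\sqrt{\lambda_{k+1}}$. ∎

Thus no accuracy is lost by requiring the approximation to solve a time-invariant linear stochastic equation.

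**Remark 1.** The inverse of any type II reachability Gramian [5] is dissipative. Euclidean balls are covered as well. Take any system, stable or not, and let
$$
2\beta>\lambda_{\max}\Big(A+A^\top+\sum_iN_i^\top N_i\Big).
$$
Then $A-\beta I$ defines a stable system for which $X=I$ is dissipative. Theorem 5.1 gives the optimal error for this ball in the norm with time weight $e^{-2\beta t}$.

### 5.2 A global guarantee in the $\mathcal H_2$ norm

For $1\le r<n$ define the compact convex set
$$
\mathcal X_r=\big\{X:\ \mathcal L(X)\le0,\ \ X\le Q,\ \ \operatorname{tr}(I-Q^{-1}X)\le r\big\}.
$$
It contains $Q$. Let $\phi$ be a continuous, monotone and positively homogeneous function on the nonnegative matrices, and put
$$
\mu_r=\min_{X\in\mathcal X_r}\phi(X). \tag{12}
$$
The main examples are
$$
\phi(X)=\operatorname{tr}(B^\top XB)\qquad\text{and}\qquad\phi(X)=\lambda_{\max}(B^\top XB). \tag{13}
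$$
For both of them, (12) is a semidefinite program.

**Theorem 5.2.** *Let $1\le r<n$, $k\ge r$ and $\varepsilon>0$.*

*(a) Every model of order at most $r$ satisfies $\phi(\mathcal E)\ge\mu_r$.*

*(b) From a minimizer of (12), Theorem 4.2 produces a model of order at most $k$ with*
$$
\phi(\mathcal E)\le\frac{k+1}{k+1-r}\,\mu_r+\varepsilon.
$$

*(c) For $\phi(X)=\operatorname{tr}(B^\top XB)$, the model in (b) with $\hat B=LB$ is a stable system $\hat{\mathsf G}$ satisfying*
$$
\|\mathsf G-\hat{\mathsf G}\|_{\mathcal H_2}^2\le\frac{k+1}{k+1-r}\,\|\mathsf G-\mathsf G_r\|_{\mathcal H_2}^2+\varepsilon
$$
*for every stable system $\mathsf G_r$ of order at most $r$.*

*Proof.* (a) Let $X$ be the matrix of Lemma 2.1 for the given model. The eigenvalues of $I-Q^{-1}X$ lie in $[0,1]$, and at most $r$ of them are nonzero. Hence $X\in\mathcal X_r$. By definition $X\le\mathcal E$, so $\mu_r\le\phi(X)\le\phi(\mathcal E)$.

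(b) Let $X\in\mathcal X_r$ be a minimizer and put $\theta=1-r/(k+1)$. The eigenvalues of $I-Q^{-1}X$ are nonnegative and sum to at most $r$. So at most $k$ of them exceed $r/(k+1)$. Equivalently, $Q-X/\theta$ has at most $k$ positive eigenvalues.

The matrix $X/\theta$ is dissipative. Theorem 4.2 therefore gives a model with $\mathcal E\le X/\theta+\varepsilon'X_I$. For small $\varepsilon'$, the claim follows from the properties of $\phi$.

(c) Let $X\in\mathcal X_r$ be the matrix of Lemma 2.1 for $\mathsf G_r$. Whatever the input matrix of $\mathsf G_r$ is, we have
$$
\|\mathsf G-\mathsf G_r\|_{\mathcal H_2}^2\ge\operatorname{tr}(B^\top XB)\ge\mu_r.
$$
Now use (b). ∎

The order $k=r+\lceil r/\eta\rceil$ gives a factor of at most $1+\eta$. The number $\mu_r$ also certifies a lower bound for every other reduction method at order $r$. By Section 2.2, part (c) holds for bilinear systems too.

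**Remark 2.** The factor in (b) cannot be improved in general. Take $n=k+1$, $A=-\tfrac12I$, $N_i=0$, $B=C=I$ and $\phi=\lambda_{\max}$. Then $Q=I$ and $\mu_r=1-r/(k+1)$, while every model of order $k$ has $\phi(\mathcal E)\ge1$.

### 5.3 Unstable systems

Now let (1) be stabilizable and observable, as in [8], but not necessarily stable. In this subsection, $Q>0$ denotes the stabilizing solution of
$$
\mathcal L(Q)+C^\top C-QBB^\top Q=0,
$$
and $F=-B^\top Q$ is the optimal feedback for the cost $\|u\|^2+\|y\|^2$.

Let $\bar{\mathsf G}$ be the stable system with coefficients $(A+BF,N_i,B)$ and output $(Fx,Cx)$. Its Lyapunov operator $\bar{\mathcal L}$ satisfies $\bar{\mathcal L}(Q)=-F^\top F-C^\top C$, so its observability Gramian is $Q$. Its free responses are the optimal input-output pairs.

For zero initial state, the substitution $u=Fx+v$ gives
$$
(u,y)=\bar{\mathsf G}v+(v,0),\qquad\|(u,y)\|=\|v\|.
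$$
This is the driving-variable representation used in [8, Section 5]. Conversely, every stable system $(\hat A,\hat N_i,\hat B)$ with output $(\hat F\hat x,\hat C\hat x)$ represents a plant in this way. The plant is $(\hat A-\hat B\hat F,\hat N_i,\hat B,\hat C)$, and $\hat F$ stabilizes it.

**Corollary 5.3.**

*(a) Suppose that $P>0$ satisfies the inequality of [8],*
$$
\mathcal L(P^{-1})-C^\top C+P^{-1}BB^\top P^{-1}\le0.
$$
*Let $\sigma_1^2\ge\dots\ge\sigma_n^2$ be the eigenvalues of $PQ$, and let $k<n$. Consider the optimal pairs $(u,y)$ from all initial states with $x^\top(Q+P^{-1})x\le1$. The infimal worst-case error with which a model of order at most $k$ reproduces them is*
$$
\frac{\sigma_{k+1}}{\sqrt{1+\sigma_{k+1}^2}}.
$$

*(b) Let $\eta_r$ be the infimal $\mathcal H_2$ distance from $\bar{\mathsf G}$ to the representation of a plant of order at most $r$ with a stabilizing feedback. For $k\ge r$, Theorem 5.2 yields a stabilizable plant of order at most $k$ with the following property. For every $v\in L^2$, the pairs $(u,y)$ and $(\hat u,\hat y)$ generated by $v$ satisfy*
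$$
\sup_t\mathbb E\,|(u,y)(t)-(\hat u,\hat y)(t)|\le\Big(\frac{k+1}{k+1-r}\,\eta_r^2+\varepsilon\Big)^{1/2}\|(u,y)\|.
$$

*Proof.* (a) Put $X=Q+P^{-1}$. Adding the relations for $Q$ and $P^{-1}$ gives $\bar{\mathcal L}(X)\le-XBB^\top X\le0$, as in [8, Section 4.1]. The eigenvalues of $X^{-1}Q$ are $\sigma_j^2/(1+\sigma_j^2)$. Apply Theorem 5.1 to $\bar{\mathsf G}$.

(b) Apply Theorem 5.2(c) to $\bar{\mathsf G}$, and use (4) and $\|v\|=\|(u,y)\|$. ∎

Part (b) does not require $P$ to exist.

## 6 Examples in discrete time

### 6.1 Weighted automata

Let $A_1,\dots,A_q$ be matrices for which $X\mapsto\sum_iA_i^\top XA_i$ has spectral radius less than one. We call such a tuple stable. For a word $w=i_1\cdots i_t$ put $x_w=A_{i_t}\cdots A_{i_1}x$, and let
$$
\mathcal Ox=(Cx_w)_w\in\ell^2 .
$$
This is the function computed by a weighted automaton. It is also the orthogonal expansion of the free response of a discrete-time system with multiplicative noise.

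The Lyapunov operator is now $\mathcal L(X)=\sum_iA_i^\top XA_i-X$. It coincides with the operator of Section 2 for $A=-\tfrac12I$ and $N_i=A_i$. Section 3 therefore applies unchanged.

**Theorem 6.1.** *Lemma 2.1 and Theorems 4.2, 5.1 and 5.2 hold in discrete time if (10) is replaced by*
$$
\hat A_i=LA_iL^\top K,\qquad\hat C=CL^\top K,\qquad K=(I+M_1)^{-1}.
$$

*Proof.* In Lemma 2.1, splitting words by their first letter gives $x^\top Xx\ge\sum_i(A_ix)^\top X(A_ix)$. It remains to prove Proposition 4.1 for the new model. We have
$$
\sum_iA_i^\top ZA_i+C^\top C=Z+M,\qquad(Z+M)L^\top K=L^\top.
$$
Hence $\sum_i\hat A_i^\top\hat A_i+\hat C^\top\hat C=K<I$, which gives stability.

Start the model at $Lx$. Put $e_w=Lx_w-\hat x_w$ and $\xi_w=x_w-L^\top K\hat x_w$. Then $e_{wi}=LA_i\xi_w$, and the output error at $w$ is $C\xi_w$. Therefore
$$
\begin{aligned}
\sum_i|e_{wi}|^2+|C\xi_w|^2&=x_w^\top(Z+M)x_w-2(Lx_w)^\top\hat x_w+\hat x_w^\top K\hat x_w\\
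&\le x_w^\top Mx_w+|e_w|^2.
\end{aligned}
$$
Sum over all words. The sums converge by stability, and $e$ vanishes at the empty word. We obtain
$$
x^\top\mathcal Ex\le\sum_wx_w^\top Mx_w=x^\top(Q-Z)x\le x^\top Xx. \qquad ∎
$$

The norm here is the $\ell^2$ norm of the responses. We make no claim about the spectral norm of the Hankel matrix indexed by prefixes and suffixes, which is the criterion studied in [14].

### 6.2 Tensor trains

A tensor train, or matrix product state, is a tensor of the form
$$
\mathcal T(i_1,\dots,i_d)=G_d(i_d)\cdots G_1(i_1),\qquad G_t(i)\in\mathbb R^{n_t\times n_{t-1}},\quad n_0=n_d=1.
$$
The numbers $n_t$ are its ranks. Best approximation in the Frobenius norm is NP-hard already for $d=3$ and rank one [13]. The standard TT-SVD algorithm guarantees the factor $d-1$ in the squared error [16]. The $(1+\eta)$-approximation of [15] uses ranks that grow with $d$.

**Corollary 6.2.** *Given a tensor train $\mathcal T$, integers $1\le r\le k$ and $\varepsilon>0$, the above construction yields a tensor train $\hat{\mathcal T}$ with all ranks at most $k$ such that*
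$$
\|\mathcal T-\hat{\mathcal T}\|_F^2\le\frac{k+1}{k+1-r}\,\|\mathcal T-\mathcal T_r\|_F^2+\varepsilon
$$
*for every tensor train $\mathcal T_r$ with all ranks at most $r$.*

*Proof.* We may assume $\mathcal T\ne0$. Use the state space $\bigoplus_{t=0}^d\mathbb R^{n_t}$. Let $A_i$ map block $t-1$ to block $t$ by $G_t(i)$, with zero padding if the mode sizes differ. Let $B$ be the unit vector of the first block, and let $C$ read the last block. Then $\mathcal OB=\mathcal T$.

Block $t$ produces responses only on words of length $d-t$. So $Q=\operatorname{diag}(Q_t)$, and its kernel can be removed block by block. In (12), take $\phi(X)=B^\top XB$, restrict to $X=\operatorname{diag}(X_t)$, and replace the trace condition by
$$
\operatorname{tr}(I-Q_t^{-1}X_t)\le r\qquad\text{for every }t.
$$

Realize $\mathcal T_r$ in the same way. The matrix of Lemma 2.1 is then block diagonal, with $\operatorname{rank}(Q_t-X_t)\le r$. It is therefore feasible, and the optimal value is at most $\|\mathcal T-\mathcal T_r\|_F^2$.

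Take a minimizer. As in Theorem 5.2(b), each block of $H=Q-X/\theta-\varepsilon'X_I$ has at most $k$ positive eigenvalues. The map $\mathcal R$ preserves block diagonal matrices. The fixed point argument of Theorem 3.2 can be run among them, so $\Gamma$ is block diagonal, and $T$ can be chosen block by block.

The model of Theorem 6.1 then has the same layered form, with at most $k$ states per block. It defines $\hat{\mathcal T}$, and the error bound follows as in Theorem 5.2. ∎

## 7 Conclusions

For dissipative weights, the singular values of a stochastic system are exact optimal errors, and one Riccati equation produces models that approach them. Used as a rounding step, the same equation gives $\mathcal H_2$ reduction with a guarantee against the global optimum.

Our results do not give near-optimality in the induced $L^2$ norm or the gap metric, and they do not settle the compensator question raised in [8]. The two semidefinite programs have $O(n^2)$ unknowns, like the Gramian computation in [8]. Very large systems will need specialized solvers, and we report no numerical experiments.

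## A Running time

**Proposition A.1.** *For rational data, the models of Theorem 4.2 can be computed in time polynomial in the input length and $\log(1/\varepsilon)$. The same holds for Theorem 5.2 with the criteria (13), and for Section 6.*

*Proof.* Call a quantity *moderate* if it is at most $2^p$, where $p$ is polynomial in the input length and $\log(1/\varepsilon)$. We use the ellipsoid method [11]. Consider a convex body, given by linear matrix inequalities, that lies in a ball of moderate radius and contains a known ball of moderate inverse radius. The method finds a rational feasible point that is optimal up to $\delta$, in time polynomial also in $\log(1/\delta)$.

The matrices $Q$ and $X_I$ solve rational linear systems, so they and their inverses have moderate norms. The set $\mathcal X_r$ lies between $0$ and $Q$. It contains a ball of moderate inverse radius around
$$
\Big(1-\frac r{2n}\Big)Q+\delta_0X_I
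$$
for a suitable $\delta_0>0$ with moderate inverse. So (12) can be solved to the required accuracy. The proof of Theorem 5.2(b) works for any feasible point, with its objective value in place of $\mu_r$.

Choose a rational $\varepsilon'$ satisfying (5) among $n+1$ candidates. Then $H$ and $S$ are rational and invertible, with polynomial bit length. The numbers $\alpha^{-1}$ and $\beta$ in Theorem 3.2 can therefore be taken moderate, with $\mathcal R(\alpha I)\ge S/2$. The feasible set of (9) lies between $0$ and $\beta I$ and contains a ball of moderate inverse radius around $\alpha I$. Since $\Gamma$ is its greatest element, a feasible point whose trace is optimal up to $\delta$ lies within $\delta$ of $\Gamma$.

The eigenvalues of $\Gamma^{-1/2}H\Gamma^{-1/2}$ are $\pm1$, so its two eigenspaces are well conditioned. We can thus compute a valid $T$, and the coefficients (10), up to a moderate multiple of $\delta$.

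By the proof of Lemma 3.3, $M_1^{-1}$ is moderate. By (11), the Lyapunov operator of the combined full and reduced system then has a moderate inverse. Consequently, a sufficiently small perturbation of the coefficients preserves stability and changes $\mathcal E$ by a moderate multiple of its size. A choice of $\delta$ with moderate inverse absorbs all these errors into the tolerance.

In discrete time, the inequality $K<I$ takes the place of (11). For tensor trains, the argument applies within the block diagonal matrices. ∎

## References

[1] V. M. Adamyan, D. Z. Arov, M. G. Krein. Analytic properties of Schmidt pairs for a Hankel operator and the generalized Schur–Takagi problem. *Math. USSR-Sb.* 15, 1971.

[2] L. Baratchart, S. Chevillard, T. Qian. Minimax principle and lower bounds in $H^2$-rational approximation. arXiv:1501.01161.

[3] P. Benner, T. Breiten. Interpolation-based $\mathcal H_2$-model reduction of bilinear control systems. *SIAM J. Matrix Anal. Appl.* 33, 2012.

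[4] P. Benner, T. Damm. Lyapunov equations, energy functionals, and model order reduction of bilinear and stochastic systems. *SIAM J. Control Optim.* 49, 2011.

[5] P. Benner, T. Damm, Y. R. Rodriguez Cruz. Dual pairs of generalized Lyapunov inequalities and balanced truncation of stochastic linear systems. *IEEE Trans. Automat. Control* 62, 2017.

[6] P. Benner, M. Redmann. Model reduction for stochastic systems. *Stoch. PDE Anal. Comput.* 3, 2015.

[7] T. Damm. *Rational Matrix Equations in Stochastic Control.* Springer, 2004.

[8] T. Damm, M. Redmann. Complexity reduction of large-scale stochastic systems using linear quadratic Gaussian balancing. arXiv:2303.13460.

[9] M. Fazel, H. Hindi, S. Boyd. A rank minimization heuristic with application to minimum order system approximation. *Proc. American Control Conference*, 2001.

[10] K. Glover. All optimal Hankel-norm approximations of linear multivariable systems and their $L^\infty$-error bounds. *Int. J. Control* 39, 1984.

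[11] M. Grötschel, L. Lovász, A. Schrijver. *Geometric Algorithms and Combinatorial Optimization.* Springer, 1988.

[12] V. Guruswami, A. K. Sinop. Optimal column-based low-rank matrix reconstruction. *Proc. SODA*, 2012.

[13] C. J. Hillar, L.-H. Lim. Most tensor problems are NP-hard. *J. ACM* 60, 2013.

[14] C. Lacroce, B. Balle, P. Panangaden, G. Rabusseau. Optimal approximate minimization of one-letter weighted finite automata. arXiv:2306.00135.

[15] A. V. Mahankali, D. P. Woodruff, Z. Zhang. Near-linear time and fixed-parameter tractable algorithms for tensor decompositions. *Proc. ITCS*, 2024.

[16] I. V. Oseledets. Tensor-train decomposition. *SIAM J. Sci. Comput.* 33, 2011.

[17] G. Popescu. Multivariable Nehari problem and interpolation. *J. Funct. Anal.* 200, 2003.

[18] M. Redmann, M. A. Freitag. Optimization based model order reduction for stochastic systems. *Appl. Math. Comput.* 398, 2021.

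[19] S. Treil, A. Volberg. A fixed point approach to Nehari's problem and its applications. *Oper. Theory Adv. Appl.* 71, 1994.

[20] B. Unger, S. Gugercin. Kolmogorov $n$-widths for linear dynamical systems. *Adv. Comput. Math.* 45, 2019.

[21] S. Xu, T. Chen. $H_\infty$ model reduction in the stochastic framework. *SIAM J. Control Optim.* 42, 2003.
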